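\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}

\begin{document}

\title[Finiteness of purely cosmetic surgeries]{Finiteness of purely cosmetic surgeries in rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using surgery diagrams we define a braid index $b(K)$ for knots in closed 3-manifolds. We prove that a null-homologous knot in a rational homology sphere has no purely cosmetic surgeries once its genus is large in terms of $b(K)$. For each $b$, at most finitely many such knots with $b(K)\leq b$, in all rational homology spheres together, violate the cosmetic surgery conjecture. The proof extends both Hanselman's genus--thickness inequality and the quantitative Birman--Menasco theorem from $S^3$ to rational homology spheres.
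\end{abstract}

\maketitle

Throughout, $K$ is a null-homologous knot in an oriented rational homology 3-sphere $Y$. We write $g(K)$ for its genus and $Y_K(r)$ for the result of $r$-surgery. The symbol $\cong$ stands for an orientation-preserving homeomorphism, and $K$ admits \emph{purely cosmetic surgeries} if $Y_K(r)\cong Y_K(r')$ for two distinct $r,r'\in\Q$. In this setting Gordon's conjecture \cite{go} reads as follows.

\begin{conjecture}[Cosmetic surgery conjecture]
\label{conj}
If $g(K)>0$, then $K$ admits no purely cosmetic surgeries.
\end{conjecture}

The orientations matter, as amphichiral knots and the examples in \cite{bhw} show.

For $Y=S^3$, Ito \cite{it1} deduced from the work of Hanselman \cite{ha} that the conjecture holds when the genus is at least $\frac32$ times the braid index. Hence it holds for all but finitely many knots of each braid index. Daemi, Lidman and Miller Eismeier \cite{dlm} later reduced the case of $S^3$ to $\pm2$-surgeries on genus two knots, and a complete proof for $S^3$ has been announced in \cite{oa}. For general $Y$ the conjecture is open. There are obstructions from Floer homology and Casson-type invariants \cite{du,ijt}, results on surgeries that give back $Y$ \cite{ga,le}, and a reduction to finitely many slopes for any one hyperbolic knot \cite{fps}. Our aim is to extend Ito's finiteness theorem to every rational homology sphere. We do not use \cite{dlm} or \cite{oa}.

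By the theorems of Lickorish--Wallace and Alexander, $(Y,K)$ is obtained from a closed braid $K\cup L\subset S^3$ by surgery on $L$ with the blackboard framing. We define the \emph{braid index} $b(K)$ as the minimum, over all such closed braids, of
\[ \#\{\text{strands}\}+\#\{\text{crossings that involve } L\}. \]
For a knot in $S^3$ we may take $L=\emptyset$, so $b(K)$ is at most the classical braid index.

\begin{theorem}
\label{theorem:main}
For every $b$ there is a number $G(b)$ with the following property. If $K$ is a null-homologous knot in any rational homology sphere $Y$, with $b(K)\leq b$ and $g(K)\geq G(b)$, then $K$ admits no purely cosmetic surgeries. Moreover, up to homeomorphism only finitely many such pairs $(Y,K)$ with $b(K)\leq b$ admit purely cosmetic surgeries.
\end{theorem}

In particular the theorem applies to all knots in integral homology spheres.

We follow the plan of \cite{it1}, which combines Hanselman's inequality with a quantitative form \cite{it2} of the Birman--Menasco finiteness theorem \cite{bm}. Both are theorems about $S^3$, and our work lies in replacing them.

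Floer homology is taken over $\Z/2$, is summed over all spin$^c$ structures, and carries its absolute Maslov grading. The thickness $th(K)$ is the difference between the largest and the smallest value of (Maslov grading)$-$(Alexander grading) on $\HFK(K)$.

\begin{theorem}
\label{theorem:thick}
For every $Y$ there is a constant $C_Y$ such that
\[ g(K)^2\leq C_Y\,(th(K)+1) \]
whenever $K\subset Y$ admits purely cosmetic surgeries.
\end{theorem}

A \emph{template} is a pair $(Y,K)$ with finitely many disjoint boxes $B_j=D_j\times[0,1]$, where $D_j$ is a disk and $K$ meets $B_j$ in $b_j\geq2$ vertical strands, all oriented upwards. For a tuple $\beta=(\beta_j)$ of pure braids, let $K_\beta$ be the knot obtained by inserting $\beta_j$ in $B_j$. Let $|\beta|$ be the total word length in the standard generators $\sigma_i$.

\begin{theorem}
\label{theorem:BM}
For every template there is a constant $C$ such that for each $\beta$ there is $\beta'$ with
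\[ (Y,K_{\beta'})\cong(Y,K_\beta) \quad\text{and}\quad |\beta'|\leq C\,(g(K_\beta)+1). \]
\end{theorem}

Let $m(K)$ and $m(Y)$ be the largest absolute values of Maslov gradings in $\HFK(K)$ and $\HF(Y)$. Alexander gradings lie in $[-g(K),g(K)]$, and there is a spectral sequence from $\HFK(K)$ to $\HF(Y)$. Hence
\begin{equation}
\label{eqn:m}
m(Y)\leq m(K)\leq th(K)+2g(K)+m(Y),\qquad th(K)\leq 2m(K)+2g(K).
\end{equation}
The next lemma connects the two theorems.

\begin{lemma}
\label{lemma:skein}
For every template there is a constant $C$ with $m(K_\beta)\leq C(|\beta|+1)$.
\end{lemma}

\begin{proof}
Define $m(J)$ in the same way for an oriented null-homologous link $J\subset Y$, which is regarded as a knot in a connected sum of $Y$ and copies of $S^1\times S^2$ \cite{os1}. We claim that in a skein triple each of $m(J_+),m(J_-),m(J_0)$ exceeds the maximum of the other two by at most a universal constant $c$.

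The skein exact triangle \cite[Theorems 8.2 and 10.2]{os1} is the surgery triangle of a crossing circle, and it holds in any $Y$ (see also \cite[Section 4]{jm}). Its terms are $\HFK(J_\pm)$ and $\HFK(J_0)$, the last possibly tensored with a fixed graded vector space. The two maps involving $J_0$ have degree $-\frac12$. The third is a sum of maps $F_{\mathfrak s}$ of degree $\frac14(c_1(\mathfrak s)^2+1)$, where $\mathfrak s$ runs over spin$^c$ structures on a blown-up product cobordism. The exceptional sphere meets the cylinder over the knot twice, so the boundary of its neighborhood meets this cylinder in a Hopf link. By the composition law and the grading formula \cite{ze1,ze2}, $F_{\mathfrak s}$ factors through tensoring with an element of the link Floer homology of the Hopf link, whose grading is $\frac14c_1(\mathfrak s)^2$ plus a constant. Thus $F_{\mathfrak s}=0$ unless $c_1(\mathfrak s)^2$ lies in a universal bounded set. All three maps therefore change gradings by bounded amounts, and exactness gives the claim.

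Now allow arbitrary braids in the boxes. Let $m_0$ be the maximum of $m(K_\pi)$ over the finitely many tuples $\pi$ of positive permutation braids. We show $m(K_{\pi\beta})\leq m_0+c|\beta|$ for all $\pi$ by induction on $|\beta|$. Write $\beta=\sigma_i^{\pm1}\beta''$ with $|\beta''|<|\beta|$. One of $\pi\sigma_i$, $\pi\sigma_i^{-1}$ is again a tuple of positive permutation braids. So the induction hypothesis covers two members of the skein triple $\pi\sigma_i\beta''$, $\pi\beta''$, $\pi\sigma_i^{-1}\beta''$, and the claim covers the third.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $b(K)\leq b$, and cut a braid word realizing $b(K)$ at the crossings that involve $L$. Each remaining subword is a product of braids on blocks of adjacent strands of $K$. Each of these braids is a pure braid times a permutation braid. Hence all pairs $(Y,K)$ with $b(K)\leq b$ come from finitely many templates, and only finitely many $Y$ occur.

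By Theorem \ref{theorem:BM}, Lemma \ref{lemma:skein} and (\ref{eqn:m}), we have $th(K)\leq C(g(K)+1)$ with $C$ depending only on $b$. If $K$ admits purely cosmetic surgeries, Theorem \ref{theorem:thick} then bounds $g(K)$ in terms of $b$. By Theorem \ref{theorem:BM} again, a template yields only finitely many pairs $(Y,K_\beta)$ of bounded genus.
\end{proof}

\begin{remark}
For $Y=S^3$, Theorem \ref{theorem:thick} and the thickness estimate of \cite{it1} give back a threshold that is linear in the classical braid index. For general $Y$ we obtain no explicit value of $G(b)$, because the constant in Theorem \ref{theorem:BM} is not explicit. Nor do we prove Conjecture \ref{conj} for the finitely many knots that remain for each $b$.
\end{remark}

We turn to Theorem \ref{theorem:BM}. In place of the exchange moves of \cite{bm,it2}, we show that a braid which is too long for its genus can be split into boundedly many braids on fewer strands.

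Fix a template with at least one box, and let $N$ be the exterior of the union of $K$ and the boxes. A closed connected summand of $N$ affects neither the genus nor the conclusion, so we assume that $N$ is irreducible. Let $P_j$ be $D_j$ with small open disks around the strands removed, and put $P=\bigcup_jP_j\times\{0,1\}\subset\partial N$. The rest of $\partial N$ consists of annuli around arcs of $K$ and of the \emph{side annuli} $\partial D_j\times[0,1]$. Each annulus joins two different components of $P$. A simple closed curve in $P$ that bounds no disk in $P$ has non-zero linking number with $K$, so $P$ is incompressible.

Call a properly embedded orientable surface $G\subset N$ without closed components \emph{good} if it satisfies the following conditions.
\begin{itemize}
\item[(a)] $\partial G$ consists of essential arcs in $P$ and spanning arcs of the annuli, and each inner boundary circle of $P$ is joined to an outer one by an arc of $G\cap P$.
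\item[(b)] $G$ is incompressible and has no boundary compression along $P$.
\end{itemize}
Then the double $\widetilde G$ along $P$ is essential in the double $\widetilde N$. Fix a metric on $\partial N$.

\begin{lemma}
\label{lemma:short}
Let $G$ be good, with $|\chi(\widetilde G)|\leq n$ and with at most $n$ arcs in $G\cap P$. Then there is an orientation-preserving homeomorphism $\phi$ of $N$, preserving each component of $P$ and of $\partial P$, such that $\phi(\partial G)$ has length $O(n)$. The implied constant depends only on the template.
\end{lemma}

\begin{proof}
Choose the JSJ decomposition of $\widetilde N$ invariant under the reflection. It cuts $N$ along annuli and tori into pieces of three kinds (see \cite{bo}): finite volume hyperbolic pieces whose geodesic boundary is their part of $P$, $I$-bundles meeting $P$ in the $\partial I$-bundle, and Seifert pieces meeting $P$ in fibered annuli. If a cutting annulus is adjacent to no Seifert piece, we thicken it to a solid torus and count that as a Seifert piece. Isotope $G$ to meet the cutting surfaces minimally. Then $\widetilde G$ is essential in each JSJ piece, and by (a) and (b) the surface $G$ meets every cutting annulus in a non-empty family of spanning arcs.

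Consider first a hyperbolic piece $H$, where we use a standard area argument (compare \cite{ag}). Triangulate $G\cap H$ ideally, with the arcs in $P$ among the edges, and straighten it. This gives a hyperbolic surface $G'$ with geodesic boundary and area $O(n)$, and a length-preserving map $G'\to H$. Fix cusp neighborhoods so small that a simple geodesic of $H\cap P$ enters them only to run out to the cusp. Let $H_t$ be $H$ truncated at depth $t$ in these neighborhoods. Choose $\epsilon>0$ so that every path of length at most $2\epsilon$ with both ends on $P$, one of them in $H_1$, is homotopic into $P$. The part of $\partial G'$ mapped to $H_1$ has an embedded $\epsilon$-collar in $G'$. Otherwise a short path would double to an essential loop of $\widetilde G$ that is trivial in $\widetilde N$. So this part has length $O(n)$. By the coarea formula, for some $t\in[0,1]$ the preimage of the cusp cross-sections at depth $t$ has length $O(n)$. This preimage contains an arc or a circle cutting off each end of $G'$. Hence $\partial(G\cap H)$ is homotopic in $\partial H$ to curves of length $O(n)$, and after an isotopy it has length $O(n)$.

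Next, on each JSJ torus $T$ of $\widetilde N$ the curves $\widetilde G\cap T$ have total length $O(n)$ up to isotopy. We have just shown this when a side of $T$ is hyperbolic. Otherwise each side has a Seifert fibration whose fiber meets $\widetilde G$ in $O(n)$ points. Indeed, over a hyperbolic base $\widetilde G$ is vertical, or is horizontal with degree bounded by a multiple of its Euler characteristic. In the twisted $I$-bundle over the Klein bottle it is vertical for one of the two fibrations. The fibers from the two sides are different slopes on $T$, which gives the bound.

In an $I$-bundle over a surface $Q$, the surface $G$ is vertical, since it meets the vertical boundary in spanning arcs. By the preceding paragraph it lies over $O(n)$ disjoint arcs of $Q$. When parallel arcs are identified and endpoints may slide, there are finitely many arc systems modulo homeomorphisms of $Q$ fixing $\partial Q$. So after a homeomorphism supported in the $I$-bundle and an isotopy, this part of $G$ has boundary of length $O(n)$.

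Finally let $\Sigma$ be a Seifert piece meeting $\partial N$. We may now assume that $G$ has length $O(n)$ on the frontier of $\Sigma$. By (b) and minimality, $G\cap\Sigma$ contains no boundary-parallel annulus. It crosses the fibers, so it is horizontal, of some degree $k=O(n)$. In each annulus of $\Sigma\cap\partial N$ it has $k$ disjoint spanning arcs, whose winding numbers agree up to a bounded error. By Dehn twists along vertical annuli of $\Sigma$ we make the winding number bounded in all of these annuli but one. The boundary slopes of a horizontal surface add up to a constant, the Euler number. Hence the last winding number is $O(n/k)$, and the last $k$ arcs can also be given total length $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:BM}]
We use lexicographic induction on the largest $b_j$ and the number of boxes that attain it. If there are no boxes there is nothing to prove.

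Put $g=g(K_\beta)$. Gluing $P_j\times0$ to $P_j\times1$ by $\beta_j$ turns $N$ into an irreducible manifold $X$. It is the exterior of $K_\beta$ together with one circle around each box, and the vertical arcs of the side annuli become meridians of these circles. Take a genus $g$ Seifert surface of $K_\beta$ that meets the circles in the least possible number $e=\sum e_j$ of points, and let $S$ be its part in $X$. By the minimality of $g$ and $e$, the surface $S$ is incompressible. Since $e_j\geq b_j\geq2$ it is not an annulus, so it is also boundary-incompressible.

Arrange that each component of $\partial S$ meets each boundary circle of $P_j$ on the same torus once. The points of $S$ on the inner circles all have the same sign, so every inner circle is joined to $\partial D_j$ by an arc of $S\cap P_j$. Thus all circles of $S\cap P_j$ bound disks in $P_j$, and we remove them. Each arc joins two different components of $\partial S$, so it is essential in $P_j$ by boundary-incompressibility. Cutting $S$ along these arcs gives an incompressible surface $G\subset N$ which satisfies (a) and has $\chi(\widetilde G)=2(1-2g-e)$.

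Perform boundary compressions along $P$ for as long as possible. We regard each one as an isotopy of $S$ that pushes a saddle into a collar of some $P_j$. No circle appears in $P$, since it would bound a disk and the compression would have been trivial. So (a) persists. Each step raises $\chi(\widetilde G)$ by two, and $\chi(\widetilde G)\leq 0$ throughout. With $n=4g+2e$, we reach a good surface in at most $n$ steps, and Lemma \ref{lemma:short} applies to it.

By moving twisting into $P$ we may assume that $\phi$ is a product on each side annulus. If $\phi_j^0,\phi_j^1$ are its restrictions to the two copies of $P_j$, then replacing $\beta_j$ by $\phi_j^1\beta_j(\phi_j^0)^{-1}$ does not change $(Y,K_\beta)$. After this replacement we have, for each $j$, systems $\mathcal A_0,\ldots,\mathcal A_k$ of $\frac12(e_j+b_j)$ disjoint essential arcs in $P_j$ such that
\begin{itemize}
\item $k\leq n$, and consecutive systems differ by a saddle move on two arcs;
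\item $\mathcal A_0$ and $\beta_j(\mathcal A_k)$ have length $O(n)$.
\end{itemize}
Shrink the inner circles to punctures, fix a base point $*\in\partial D_j$, and let endpoints of arcs slide in $\partial D_j\setminus\{*\}$. Let $e_0$ be a large constant depending on the template.

First suppose that $e\leq\max(g,e_0)$, so that $n=O(g+1)$. A \emph{fan} is a system of disjoint arcs, one from each puncture to the boundary. The braid group acts simply transitively on isotopy classes of fans, so its word metric is a metric on fans. Fans with disjoint interiors are at bounded distance, because such pairs form finitely many orbits. If a fan crosses an arc of the standard fan, we can reroute it along that arc from the crossing nearest to $\partial D_j$. This gives a fan with disjoint interior and fewer crossings. Hence a fan of length $O(n)$ is at distance $O(n)$ from the standard one. Each $\mathcal A_i$ contains a fan, and consecutive fans have disjoint interiors. Therefore $|\beta_j|=O(n)=O(g+1)$ for all $j$, as required.

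Next suppose that $e>\max(g,e_0)$, and take $j$ with $e_j$ largest, so that $n=O(e_j)$. Each $\mathcal A_i$ has $\frac12(e_j-b_j)$ arcs with both ends on $\partial D_j$, and these fall into a bounded number of isotopy classes. So some class contains at least $\theta n$ arcs, where $\theta>0$ depends only on the template. Call such a class \emph{heavy}. A saddle move destroys only two arcs, so a heavy class is still present $\lfloor\theta n/3\rfloor\geq1$ steps later. Choosing heavy classes at these intervals and at the end, we obtain arcs $a_0,\ldots,a_l$ with $l$ bounded and with $a_i$ disjoint from $a_{i+1}$. Being heavy in systems of length $O(n)$, the classes $a_0$ and $\beta_j(a_l)$ have representatives of bounded length.

The braid group has finitely many orbits of such arcs, and of disjoint pairs of them. The stabilizer of an arc is conjugate to the product of the braid groups on the first $a$ and the last $b_j-a$ strands, for some $0<a<b_j$. It follows that
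\[ \beta_j=\gamma_0\eta_1\gamma_1\cdots\eta_{l'}\gamma_{l'}, \]
where $l'$ is bounded, the $\gamma_i$ lie in a fixed finite set, and each $\eta_i$ is a pure braid in one of these product subgroups. Thus $K_\beta$ comes from one of finitely many templates in which $B_j$ is replaced by fixed braids and by boxes with fewer strands. The induction hypothesis for these templates completes the proof.
\end{proof}

It remains to prove Theorem \ref{theorem:thick}. In $S^3$ Hanselman could start from the fact that cosmetic slopes are opposite. As a substitute we show that their reciprocals are a definite distance apart. The Casson--Gordon invariant is used as in \cite{bl}. Volumes and Chern--Simons invariants of the fillings of a fixed manifold were compared in \cite{bhw,jo}, but here we need an estimate that is independent of the manifold.

Let $X$ be an oriented hyperbolic 3-manifold of finite volume, and let
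\[ \mathcal V(X)=\frac{\mathrm{Vol}(X)+i\,\mathrm{CS}(X)}{\pi^2i}\in\C/\Z \]
be its normalized complex volume. For a cusp torus $T$, identify $H_1(T;\R)$ with $\C$ by the cusp metric scaled to area one. For a slope $\alpha$, let $\alpha^*$ complete $\alpha$ to a basis of $H_1(T;\Z)$ with $\mathrm{Im}(\alpha^*/\alpha)=|\alpha|^{-2}$.

\begin{lemma}
\label{lemma:volume}
If $|\alpha|\geq42$, then the filling $X(\alpha)$ is hyperbolic, its core geodesic has length $O(|\alpha|^{-2})$, and
\[ \mathcal V(X(\alpha))-\mathcal V(X)\equiv\alpha^*/\alpha+O(|\alpha|^{-4})\pmod\Z. \]
The implied constants are universal.
\end{lemma}

\begin{proof}
We keep the other cusps complete. Hodgson and Kerckhoff \cite[Theorems 1.2, 1.4 and Section 5]{hk} show that every $z\in\C$ with $|z|>7.5832$ is the Dehn surgery coefficient of a hyperbolic structure, reached from the complete one by moving along a ray. They also show that the coefficient is a local coordinate at each of these structures. So the structures vary continuously over the disk $\Omega=\{|z|\geq8\}\cup\{\infty\}$, and $\Omega$ inherits from the character variety a complex structure in which complex lengths are holomorphic.

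For finite $z$, complex length is a real linear isomorphism $\mathcal L_z(\xi)=a(\xi+k\bar\xi)$ with $\mathcal L_z(z)=2\pi i$. The functions $a$ and $k$ are holomorphic, and $k=O(a^2)$ near $\infty$ by \cite{nz}. Since $\mathcal L_z$ is invertible, $|k|<1$ on $\Omega$. The function
\[ k\,(z+k\bar z)^2=-4\pi^2k/a^2 \]
is holomorphic on $\Omega$, and has modulus at most $256$ on $\partial\Omega$. The maximum principle gives $|k|(1-|k|)^2\leq256|z|^{-2}$. On the connected set $|z|\geq42$ this excludes $|k|=\frac13$. So there we have $|k|<\frac13$ and $|k|\leq576|z|^{-2}$.

Along the path $z=\alpha/t$, $0<t\leq1$, put $u=\mathcal L_z(\alpha)=2\pi it$ and $v=\mathcal L_z(\alpha^*)$. Then
\[ \Bigl|\frac vu-\frac{\alpha^*}\alpha\Bigr|=\frac{2|k|}{|\alpha|\,|\alpha+k\bar\alpha|}=O(|\alpha|^{-4}). \]
The core has length $2\pi\,\mathrm{Im}(v/u)$ at $t=1$. By the Neumann--Zagier--Yoshida formula \cite{nz,yo} (see \cite{kk} for general paths of representations), $\mathrm{Vol}+i\,\mathrm{CS}$ changes by $\frac1{2i}\int v\,du$ modulo $\pi^2i\Z$. Thus $\mathcal V$ changes by $2\int_0^1t\,(v/u)\,dt$, and the lemma follows.
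\end{proof}

\begin{lemma}
\label{lemma:slopes}
For every $Y$ there is $\delta>0$ such that $|1/r-1/r'|\geq\delta$ whenever $g(K)>0$, $r\neq r'$ and $Y_K(r)\cong Y_K(r')$.
\end{lemma}

\begin{proof}
By homology, $r$ and $r'$ can be written with the same numerator $p>0$. If the lemma fails, there is a sequence of knots in $Y$, with exteriors $E$ and slopes $\alpha=p\mu+q\lambda$ and $\alpha'=p\mu+q'\lambda$, such that
\[ E(\alpha)\cong E(\alpha'),\qquad \kappa:=q'-q>0,\qquad \kappa/p\to0. \]
In particular $p\to\infty$. After cancelling a closed connected summand and passing to a subsequence, we may assume that $E$ is irreducible. Its boundary is incompressible because $g(K)>0$.

Let $s(q,p)$ be the Dedekind sum, and put $S(q)=12p\,s(q,p)$ and $\varepsilon=S(q')-S(q)$. We first show that
\begin{equation}
\label{eqn:CG}
|\varepsilon|<6.
\end{equation}
The $U(1)$-characters of either filling are the characters $\chi$ of $H_1(E)=H_1(Y)\oplus\Z\mu$ with $\chi(\mu)^p=1$. The two filling solid tori form a lens space $\Lambda$, and thickening their union with $E$ gives a 4-manifold $W$. With suitable orientations, the signature theorem \cite{aps} gives
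\[ \rho(E(\alpha),\chi)-\rho(E(\alpha'),\chi)=\rho(\Lambda,\chi)+\sigma(W)-\sigma_\chi(W). \]
By Wall's formula \cite{wa}, $\sigma_\chi(W)$ is a Maslov index of three Lagrangians in $H_1(\partial E;\C_\chi)$. It vanishes if $\chi(\mu)\neq1$, it is determined by $\alpha,\alpha',\lambda$ if $\chi$ is trivial, and it always lies in $\{0,\pm1\}$. So the right side equals its value for the unknot in $S^3$ with the same $\chi(\mu)$, except that it may differ by at most $2$ for $|H_1(Y)|-1$ characters. Now sum over $\chi$. The left sides add up to zero, and the $\rho$-invariants of $L(p,q)$ add up to $\pm4p\,s(q,p)$, with a fixed sign. Hence $\frac13|\varepsilon|\,|H_1(Y)|\leq2(|H_1(Y)|-1)$, which proves (\ref{eqn:CG}).

We use the following facts from \cite{rg}. The number $S(q)$ is an even integer, it is divisible by $3$ if $3\nmid p$, and $qS(q)\equiv q^2+1$ modulo $p\gcd(3,p)$. Therefore
\begin{equation}
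\label{eqn:cong}
qq'(\kappa-\varepsilon)\equiv\kappa\pmod{p\gcd(3,p)}.
\end{equation}
Also, if $\gamma=u\mu+v\lambda$ is a slope with $u>0$ and $f=qu-pv\neq0$, then Rademacher's three-term relation gives $12s(q,p)=p/(uf)+O(u+|f|)$.

Suppose that along a subsequence there are slopes $\gamma$ for which $u\geq0$ and $f$ are constant. Since $p\to\infty$, the numbers $u$, $f$ and $f'=q'u-pv=f+\kappa u$ are eventually non-zero, and $f'=o(p)$. Then (\ref{eqn:CG}) forces $1/f-1/f'\to0$, which is impossible as $f'\neq f$. The same holds with $q$ and $q'$ exchanged. Taking $\gamma=\mu$, and noting in general that $u\leq|f|+|f'|$, we conclude that
\begin{equation}
\label{eqn:far}
|q|,|q'|\to\infty,\qquad \max\{\Delta(\alpha,\gamma),\Delta(\alpha',\gamma)\}\to\infty
\end{equation}
for any choice of slopes $\gamma$, where $\Delta$ is the distance between slopes.

Let $X$ be the JSJ piece of $E$ that contains $\partial E$. First we treat the case where $X$ is Seifert fibered, with fiber slope $\gamma$. Put $\Delta=\Delta(\alpha,\gamma)$ and $\Delta'=\Delta(\alpha',\gamma)$. This case is symmetric in the two slopes, so assume $\Delta\leq\Delta'$. For an aspherical manifold $Z$, let $\omega(Z)$ be the sum of $-\chi(\text{base orbifold})$ over its Seifert pieces. Since $\lambda$ is null-homologous, $E$ is not the twisted $I$-bundle over the Klein bottle. Thus $\omega(X)\geq\frac16$, and by (\ref{eqn:far}) we may assume $\Delta'>6$. Then $E(\alpha')$ is aspherical, it has the same simplicial volume as $E$, and $\omega(E(\alpha'))=\omega(E)-1/\Delta'$.

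Let $E_1$ be $E$ or the part of $E$ behind a JSJ torus, and let $X_1$ be its outermost piece. Suppose that a filling $Z=E_1(\zeta)$ is aspherical and has the same simplicial volume as $E_1$. Filling a hyperbolic piece strictly lowers the simplicial volume \cite[Section 6.5]{th}, \cite{so}, so $X_1$ is Seifert fibered. We claim that
\[ \omega(Z)=\omega(E_1)-1/\Delta(\zeta,\text{fiber})\quad\text{or}\quad\omega(Z)\leq\omega(E_1)-\omega(X_1). \]
The first alternative holds if $\zeta$ is not the fiber and $X_1(\zeta)$ is not a solid torus. Otherwise $X_1(\zeta)$ is a connected sum of solid tori, lens spaces and copies of $S^1\times S^2$. All tori in $E$ separate and $Z$ is aspherical, so $Z$ is then a filling of a single component of $E_1\setminus X_1$. The second alternative follows by induction on the number of pieces.

For $Z=E(\alpha)\cong E(\alpha')$ only the first alternative is possible, so $\Delta=\Delta'$. Hence the JSJ decompositions of both fillings are inherited from $E$. Give each Seifert piece with hyperbolic base its real Euler number, relative to the following direction on each boundary torus. If the adjacent piece is Seifert fibered, take its fiber, using the fibration over the M\"obius band when there are two. If it is hyperbolic, take the direction orthogonal in its cusp metric to the fiber of the given piece. The sum of these Euler numbers is an invariant of the oriented manifold. Only the term of the filled piece depends on the filling slope, and it is an injective function of that slope. This contradicts $\alpha\neq\alpha'$.

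Next we treat the case where $X$ is hyperbolic. The length $|\mu|$ is bounded, since otherwise Lemma \ref{lemma:volume} would give arbitrarily short geodesics in the hyperbolic pieces of the fixed manifold $Y$. As $|\alpha||\mu|\geq|q|$ and $|\alpha'||\mu|\geq|q'|$, both $|\alpha|$ and $|\alpha'|$ tend to infinity by (\ref{eqn:far}). Summing $\mathcal V$ over the hyperbolic pieces of $E(\alpha)\cong E(\alpha')$ gives $\mathcal V(X(\alpha))=\mathcal V(X(\alpha'))$. By Lemma \ref{lemma:volume} we can choose $\alpha'^*$ so that $\tau=\alpha^*/\alpha$ and $\tau'=\alpha'^*/\alpha'$ differ by $O(|\alpha|^{-4}+|\alpha'|^{-4})$. The imaginary parts show that $|\alpha'|/|\alpha|\to1$, so $\tau'-\tau=O(|\alpha|^{-4})$.

Let $A$ be the automorphism of $H_1(\partial E)$ given by
\[ A\alpha=\alpha'=c\alpha^*+d\alpha,\qquad A\alpha^*=\alpha'^*=a\alpha^*+b\alpha, \]
and let $t=a+d$ be its trace. Then $\det A=1$, $|c|=p\kappa$, and
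\[ |c\tau^2+(d-a)\tau-b|=|\tau'-\tau|\,|\alpha'|/|\alpha|=O(|\alpha|^{-4}). \]
If $|t|\geq2$, this quadratic has real roots, so the left side is at least $|c|(\mathrm{Im}\,\tau)^2=p\kappa|\alpha|^{-4}$. Hence $|t|\leq1$ for large $p$.

Since $(A-1)\alpha=\kappa\lambda$, the number $\kappa$ divides $\det(A-1)=2-t\in\{1,2,3\}$. Modulo $p$, the class $\lambda$ is an eigenvector of $A$ with eigenvalue $q'/q$, so $(t-2)qq'\equiv\kappa^2$. With (\ref{eqn:cong}) this gives $\kappa(\varepsilon-\kappa)\equiv2-t\pmod p$. Both sides are bounded, so they are equal for large $p$. As $\varepsilon$ is even, (\ref{eqn:CG}) leaves
\[ (\kappa,\varepsilon)=(1,2),\ (1,4),\ (3,4). \]
In each case $3\nmid\varepsilon$, so $3\mid p$ and (\ref{eqn:cong}) holds modulo $9$. It reads $q^2+q+1\equiv0$, $-3qq'\equiv1$ and $-qq'\equiv3$, respectively. The first two have no solutions modulo $9$, and the third contradicts $\gcd(qq',p)=1$.
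\end{proof}

The last ingredient is Hanselman's idea that surgery moves the generators of top Alexander grading by an amount quadratic in the genus. For a rational homology sphere $Z$, let $\Gamma(Z)$ be the set of numbers $\mathrm{gr}(\xi)-d(Z,\mathfrak s)$. Here $\mathfrak s$ is any spin$^c$ structure, $d$ is the correction term, and $\xi\in\HF(Z,\mathfrak s)$ is non-zero and homogeneous.

\begin{lemma}
\label{lemma:floer}
Let $g=g(K)>0$, $m=m(K)$ and $r\neq0$. The following hold with universal implied constants.
\begin{itemize}
\item[(i)] $\Gamma(Y_K(r))$ lies within $O(m+g)$ of the interval between $0$ and $g(g-1)/r$.
\item[(ii)] Let $g\geq|r|+m(Y)+3$. If $r\notin\Z$, some element of $\Gamma(Y_K(r))$ equals $g(g-1)/r+O(m+g)$. If $r\in\Z$, this holds for at least one of the slopes $r$ and $-r$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=p/q$, now with $q>0$, and put $s(n)=\lfloor n/q\rfloor$. We recall the mapping cone formula \cite{os2}. Let $B=\HF(Y)$, and let $A_s$ be the homology of the subquotient $\{\max(i,j-s)=0\}$ of $CFK^\infty(K)$. There are maps $v,h\colon A_s\to B$ of degrees $0$ and $-2s$. The map $v$ is an isomorphism for $s\geq g$, and $h$ is an isomorphism for $s\leq-g$. On $A_{g-1}$ the map $v$ is not an isomorphism, because the cone of its plus version has homology $\HFK(K,g)$, which is non-zero \cite{ni}. For $s>-g$ the gradings in $A_s$ are $O(m+g)$.

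The group $\HF(Y_K(r))$ is the homology of the cone of $\bigoplus_nA_{s(n)}\to\bigoplus_nB$, where the $n$-th term maps by $v$ to the $n$-th copy of $B$ and by $h$ to the $(n+p)$-th. Its spin$^c$ summands correspond to pairs of a spin$^c$ structure $\mathfrak t$ on $Y$ and a residue of $n$ modulo $p$. Relative gradings are obtained by shifting the $n$-th terms by $\psi(n)$ and $\psi(n)-1$, where $\psi(n+p)=\psi(n)+2s(n)$. The same description holds for $HF^+$ at the chain level. Normalize $\psi(n)=0$ when $n$ and $n-p$ lie on opposite sides of $-\frac12$. Counting the indices in a residue class between $lq$ and $n$, we get
\begin{equation}
\label{eqn:psi}
\psi(n)=\frac2p\sum_{l\geq1}\max(n-lq,0)+O(s(n))\qquad(n\geq0).
\end{equation}
For $n<0$ the same holds with $q-1-n$ in place of $n$ on the right. At $n=qg$ the main term is $g(g-1)/r$.

Fix a spin$^c$ structure and cancel the terms $A_s$ with $|s|\geq g$. If no $A_s$ remains, we are left with the Floer homology of $(Y,\mathfrak t)$, which contributes numbers of size $O(m)$ to $\Gamma$. Otherwise (\ref{eqn:psi}) shows that all gradings lie within $O(m+g)$ of the interval in (i). So (i) follows once we show that the correction term $d$ is $O(m+g)$ in this normalization. The remaining index $n$ nearest to $0$ has $\psi(n)=O(g)$. If $p>0$, project the plus cone to its $n$-th $A$-term and apply $v$. This is an isomorphism on homology in high degrees, so $d\leq d(Y,\mathfrak t)+\psi(n)$. If $p<0$, the inclusion of the $n$-th $B$-term is an isomorphism in high degrees, so $d\geq d(Y,\mathfrak t)+\psi(n)-1$. In both cases the bound from the other side holds because $\HF$ is non-zero in grading $d$.

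For (ii), let $s>m(Y)$ and write $A_s=A_s^v\oplus A_s^h$, where $A_s^v$ is the part in gradings at most $m(Y)$. For degree reasons $h$ vanishes on $A_s^v$ and $v$ vanishes on $A_s^h$. In particular $A_s^h=0$ for $s\geq g$. Hence, for the four values $n=qg-1,\ qg,\ qg+p-1,\ qg+p$, the complex
\[ C_n=\bigl(A^v_{s(n)}\oplus A^h_{s(n-p)}\longrightarrow B\bigr) \]
is a direct summand of the cone. By (\ref{eqn:psi}) its gradings are $g(g-1)/r+O(m+g)$. Since $|r|\leq g$, some $A_s$ with $|s|<g$ occurs in every spin$^c$ structure, so the bound on $d$ applies. Thus it suffices that one of the four complexes is not acyclic.

Suppose that all four are acyclic. Note that $s(qg\pm p)=s(qg\pm p-1)$ if $q\geq2$.
\begin{itemize}
\item If $p<0$ or $q\geq2$, then $v\colon A^v_{g-1}\to B$ is an isomorphism. Indeed $A^h_{s(qg-p-1)}=0$, automatically if $p<0$ and by the acyclicity of $C_{qg}$ if $q\geq2$. Now use $C_{qg-1}$.
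\item If $p>0$ or $q\geq2$, then $A^h_{g-1}=0$. Indeed $v\colon A^v_{s(qg+p-1)}\to B$ is an isomorphism, automatically if $p>0$ and by the acyclicity of $C_{qg+p}$ if $q\geq2$. Now use $C_{qg+p-1}$.
\end{itemize}
If $q\geq2$, or if the complexes are acyclic for both $r$ and $-r$, then both conclusions hold. They make $v$ an isomorphism on $A_{g-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:thick}]
Let $Y_K(r)\cong Y_K(r')$ with $r\neq r'$ and $|r|\leq|r'|$. Take $\delta$ from Lemma \ref{lemma:slopes}. We may assume $g=g(K)\geq2/\delta+m(Y)+3$. Then $|r|\leq2/\delta$, and $1/r$ is at distance at least $\delta/2$ from the interval between $0$ and $1/r'$. If $r\in\Z$, then $r'=-r$, because the numerators agree. So, after exchanging the two slopes if necessary, the conclusion of Lemma \ref{lemma:floer}(ii) holds for $r$. Comparing it with Lemma \ref{lemma:floer}(i) for $r'$, we get
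\[ \frac\delta2\,g(g-1)=O(m(K)+g). \]
The theorem now follows from (\ref{eqn:m}).
\end{proof}

The same argument compares surgeries with $Y$ itself, apart from the slopes $\pm1$, which it leaves open. If $Y_K(r)\cong Y$, then $r=1/n$ for some integer $n$. For $|n|\geq2$ and $g(K)\geq m(Y)+4$, Lemma \ref{lemma:floer}(ii) gives $g(K)^2=O(m(K)+g(K))$. The proof of Theorem \ref{theorem:main} therefore yields the following.

\begin{corollary}
For all but finitely many pairs $(Y,K)$ with $b(K)\leq b$, we have $Y_K(r)\not\cong Y$ for every $r\in\Q\setminus\{\pm1\}$.
\end{corollary}

\end{document}
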